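\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\title[Orthogonal Geodesic Chords]{A Sharp Length Bound for Orthogonal Geodesic Chords and the Necessity of Loop Shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed submanifold of a complete Riemannian manifold $M$, and suppose that a set of diameter $d$ contains $N$ and carries a non-trivial class of $\pi_{i+1}(M,N)$. Beach, Contreras-Peruyero, Griffin, Rotman and Searle found a geodesic chord orthogonal to $N$ of length at most $2c(2i+1)$, provided that loops can be effectively shortened through loops of length at most $c$. We lower this bound for every $i$, and for $i=1$ we lower it to
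$$c+3d.$$
We then construct examples with $i=1$, $d\le 1$ and $c$ arbitrarily large in which every orthogonal geodesic chord has length at least $c-3$. Thus the bound for $i=1$ is optimal up to a multiple of $d$, and the loop shortening hypothesis cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed submanifold $N$ of a complete Riemannian manifold $M$, an {\em orthogonal geodesic chord} is a non-constant geodesic segment that has its endpoints on $N$ and is perpendicular to $N$ at both of them. Such chords solve the one-dimensional free boundary problem. We write $\ell(M,N)$ for the length of a shortest one, and we ask which geometric quantities control it.

Let $\Omega_NM$ be the space of paths with endpoints on $N$, with $N$ included as the constant paths. A non-trivial class in $\pi_i(\Omega_NM,N)\cong\pi_{i+1}(M,N)$, $i\geq1$, is represented by a map $f:(D^{i+1},S^i)\to(M,N)$. Let $V$ be a set of extrinsic diameter $d$ containing $N$ and the image of $f$. I.~Beach, H.~Contreras-Peruyero, E.~Griffin, R.~Rotman and C.~Searle \cite[Theorem 1.1]{BCGRS} proved that
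$$\ell(M,N)\le 2c(2i+1)$$
under the {\em effective loop shortening property with parameters $c$, $a\geq d$ and $k\ge1$}. This property asks that, for some $\delta>0$, each loop of length at most $2ka+\delta$ based on $N$ be homotopic to a loop of length at most $(2k-2)a$ through based loops of length at most $c$. As in the proofs in \cite{BCGRS}, the loops are allowed to leave $V$. Our first result is the following.

\begin{thm}\label{thm:upper}
Let $N$ be a closed submanifold of a complete Riemannian manifold $M$, and let $f$ represent a non-trivial class in $\pi_{i+1}(M,N,p)$, where $i\ge1$. Suppose that $N$ and the image of $f$ lie within distance $d$ of $p$. Suppose also that, for some $b\geq 0$ and $\delta>0$, every loop at $p$ of length at most $b+2d+\delta$ is homotopic to a loop of length at most $b$ through loops at $p$ of length at most $c$. Then
\begin{enumerate}
\item $\ell(M,N)\le i(c+b+2d)+b+d<c(2i+1)$;
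\item if $i=1$, then $\ell(M,N)\le c+3d$.
\end{enumerate}
\end{thm}

\noindent The effective loop shortening property implies this hypothesis with $b=(2k-2)a$.

The most desirable improvement would be to discard the loop shortening hypothesis and bound $\ell(M,N)$ by $i$ and $d$ alone, as one can when $N$ is a point. Our main result shows that this is impossible, and that Part 2 above is optimal up to a multiple of $d$.

\begin{thm}\label{thm:sharp}
For every $L$ there are a closed Riemannian manifold $M$, a closed connected submanifold $N$, and a compact set $V\supset N$ of extrinsic diameter at most $1$ that carries a non-trivial class of $\pi_2(M,N)$, such that
$$\ell(M,N)\ge L.$$
Moreover, the effective loop shortening property holds with $a=1$ and with a constant $c$ for which $c-3\le \ell(M,N)\le c+3$.
\end{thm}

In these examples the dimension and the diameter of $M$ are not bounded independently of $L$, and neither is the intrinsic diameter of $N$. We do not decide whether $\ell(M,N)\le C(\dim M)\diam M$ always holds. For the diagonal of a product, this contains M.~Gromov's question on the diameter and the shortest closed geodesic. We also do not claim that Part 1 of Theorem \ref{thm:upper} is optimal for $i\geq2$.

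\subsection{Background and Motivation}

The existence of orthogonal geodesic chords follows from min-max theory, as in the work of K.~Grove \cite{Grove} and X.~Zhou \cite{Zhou}. When $N$ is a point, the chords are geodesic loops, and R.~Rotman \cite{Rotman} bounded the shortest one by $2\dim M\cdot\diam M$. I.~Beach \cite{Beach} obtained length bounds on $2$-disks with convex boundary. The estimate of \cite{BCGRS} builds on the quantitative Morse theory of A.~Nabutovsky and R.~Rotman \cite{NR} and on \cite{BCRS}. Orthogonal geodesic chords are also Reeb chords of a conormal Legendrian. Length bounds in the contact setting, with constants depending on the contact form, are studied by F.~Bro\'ci\'c and D.~Cant \cite{BC} and by E.~Shelukhin \cite{Shelukhin}.

In the opposite direction, S.~Frankel and M.~Katz \cite{FK}, Y.~Liokumovich \cite{Lio}, and O.~Alshawa and H.~Y.~Cheng \cite{AC} constructed metrics of small diameter that have no sweepouts by short curves. Such examples make a min-max value large, but they do not exclude short chords of other origins. Theorem \ref{thm:sharp} excludes all short chords, of every index.

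\subsection{Outline of the Proofs}

Both parts of Theorem \ref{thm:upper} use the device, due to \cite{NR} and employed in \cite{BCRS,BCGRS}, of dragging the end of a short path along a long one. In Part 1 we arrange that different dragged paths are never long at the same moment. In Part 2 we adapt the filling method of \cite{Gromov,Rotman} so that only one dragged path is needed.

For Theorem \ref{thm:sharp} we first design a distance-like function $\rho$ on a closed manifold with a finite group action, and only then build $M$ around it. The sublevel sets of $\rho$ must contract to the diagonal, and the composition of each with itself must lie in a slightly higher one. We construct these sets as neighborhoods of trees of pairs of points. Composition creates new pairs, which we join to the tree by arcs. Along an arc, both points spell words that occur nowhere else, an idea borrowed from small cancellation theory (compare \cite{Rips}). As a result, composing arcs produces only isolated clusters of new pairs and never closes up a long cycle, so the process can be repeated. We then apply a smoothed Kuratowski embedding into a normed space, and imitate the norm by a Riemannian metric in additional variables.

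\subsection{Organization}

Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. Section \ref{sec:chain} constructs the sublevel sets, and Section \ref{sec:sharp} uses them to prove Theorem \ref{thm:sharp}. Section \ref{sec:app} gives an application to embedded $2$-spheres.

\section{Proof of the Upper Bounds}\label{sec:upper}

Let $\Omega^L_NM$ consist of the paths of length at most $L$. We use the standard fact that if $L<\ell(M,N)$, then $\Omega_N^LM$ deformation retracts onto $N$ (see \cite{Grove,Zhou}). Assume the hypotheses of Theorem \ref{thm:upper}, and note that $c>b+2d$. After an arbitrarily small increase of $d$, we may take $f$ to be smooth. Throughout this section $\epsilon>0$ is small. The following lemma refines \cite[Lemma 3.4]{BCGRS}.

\begin{lem}\label{lem:drag}
Let $\eta:[0,1]\to M$ be a path within distance $d$ of $p$. Divide $[0,1]$ into intervals on which $\eta$ has length at most $\epsilon$, and choose an open subinterval, called a window, in the interior of each. Let $\beta_0$ be a loop at $p$ of length at most $b$ followed by a minimizing geodesic to $\eta(0)$. Then $\beta_0$ extends to a continuous family of paths $\beta_t$ from $p$ to $\eta(t)$ of length at most $c+d+\epsilon$. Outside the windows, the length is at most $b+d+\epsilon$.
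\end{lem}

\begin{proof}
Let $e$ be one of the arcs of $\eta$, and let $\sigma,\sigma'$ be minimizing geodesics from $p$ to its ends. Suppose that we have reached $\alpha*\sigma$, where $\alpha$ is a loop of length at most $b$. Deform $\alpha*\sigma*e$ to $(\alpha*\sigma*e*\overline{\sigma'})*\sigma'$, and shorten the loop in parentheses to a loop $\alpha'$ of length at most $b$. These paths have length at most $c+d$. Before the window, let $\beta_t$ be $\alpha*\sigma$ followed by part of $e$. During the window, extend to the end of $e$ and perform this homotopy, always returning along $e$ to $\eta(t)$. At the end of the interval we reach $\alpha'*\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We begin with Part 1. For $x\in S^i$, let $\gamma_x$ be the image under $f$ of the segment from the base point to $x$. Evaluation at the initial point is a fibration $\Omega_NM\to N$ with a section, so the homotopy groups of its fiber inject. The family $\{\gamma_x\}$ lies in the fiber and represents $[f]$ there. It is therefore essential in $\Omega_NM$. Since it evaluates to a constant, it cannot be deformed into $N$. It remains to shorten this family.

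Cover $S^i$ by open sets $O_0,\dots,O_i$, each a finite disjoint union of very small sets. Choose a subordinate partition of unity $\varphi_j$, and cutoff functions $\chi_j$ supported in $O_j$ and equal to $1$ on the support of $\varphi_j$. For each component of $O_j$, apply Lemma \ref{lem:drag} to one of its paths $\gamma_x$, with $\beta_0$ constant. Use the same subdivision for all components, and disjoint windows for different $j$. Appending very short geodesics gives paths $\beta^j_{x,t}$ from $p$ to $\gamma_x(t)$, continuous in $(x,t)\in O_j\times[0,1]$.

For $\tau\in[0,1]$, put $t_j=\min\{\tau,\varphi_0(x)+\dots+\varphi_{j-1}(x)\}$, so that $t_0=0$ and $t_{i+1}=\tau$. Consider
$$A_0*\dots*A_i*\gamma_x|_{[\tau,1]},\qquad A_j=\overline{\beta^j_{x,t_j}}*\beta^j_{x,t_{j+1}}.$$
Where $\chi_j(x)<1$ we have $t_j=t_{j+1}$, so $A_j$ runs out and back along one path, and we keep only the fraction $\chi_j(x)$ of this excursion. We obtain a homotopy that starts at $\{\gamma_x\}$. Let $\tau=1$. For $1\le j\le i$, the time $t_j$ lies in a window for at most one of $\beta^{j-1}$ and $\beta^j$, and the time $t_{i+1}=1$ lies in no window. The length is thus at most $i(c+b+2d)+b+d+O(\epsilon)$, which proves Part 1.

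For Part 2, suppose that $L=c+3d+10\epsilon<\ell(M,N)$. A {\em compression} of $\gamma\in\Omega_NM$ is a homotopy with fixed endpoints from $\gamma$ to a path in $N$, taken up to deformation. Compressions can be concatenated. They can also be transported along paths in $\Omega_NM$, compatibly with concatenation, since paths with a chosen homotopy form a fibration over $\Omega_NM$. The retraction of $\Omega^L_NM$ gives each $\gamma\in\Omega_N^LM$ a compression $K(\gamma)$, obtained by adding the traces of the two endpoints to the moving path. Transport within $\Omega_N^LM$ preserves $K$. In particular, $K(\gamma)$ is trivial when $\gamma$ lies in $N$.

Let $x,y\in\Omega_NM$ be composable, with $y$ of length at most $2d+\epsilon$. Suppose that $x$ starts at $p$, and that closing it up by a minimizing geodesic gives a loop of length at most $2d+\epsilon$. We claim that
\begin{equation}\label{eq:mult}
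K(x*y)=K(x)*K(y).
\end{equation}
As in Lemma \ref{lem:drag}, first deform $x$, through paths of length at most $c+d$, to a loop of length at most $b$ followed by a minimizing geodesic. Then contract $y$ in $\Omega_N^{2d+\epsilon}M$, and use that lemma to drag the end of $x$ along with the initial point of $y$. The total length stays below $L$, so both sides of \eqref{eq:mult} are transported along this deformation. They agree at the end, where $y$ is constant. This proves the claim.

Take the barycentric subdivision of a very fine triangulation of $D^2$. Deform $f$, relative to the boundary, by pulling each interior vertex to $p$ along a minimizing geodesic. Each edge becomes a path in $\Omega_N^{2d+\epsilon}M$, and we compress it by $K$. Every triangle has an interior vertex, so its sides can be named $x,y,z$ in such a way that \eqref{eq:mult} applies and the triangle is a homotopy from $x*y$ to $z$ in $\Omega_N^LM$. This homotopy transports $K(x)*K(y)$ to $K(z)$, which means that the compression of the sides extends over the triangle. Hence $[f]$ is trivial, a contradiction.
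\end{proof}

\section{Existence of a Chain of Contractible Relations}\label{sec:chain}

Let $X$ be the universal cover of a closed manifold with fundamental group $H$, and let $\T=\R/R\Z$. The points $[x,y,\theta]$ of
$$Z=\big((X\times X)/H\big)\times\T$$
are pairs with a {\em label} $\theta$. The {\em flip} is the map $[x,y,\theta]\mapsto[y,x,-\theta]$, and $\Delta=\{[x,x,0]\}$ is the diagonal. For $Y\subset Z$, put
$$Y\circ Y=\{[x,z,\theta+\theta']:[x,y,\theta],[y,z,\theta']\in Y\}.$$
This section is devoted to the following statement.

\begin{prop}\label{prop:chain}
There is a closed smooth aspherical manifold $X/H$, with $H$ residually finite, that has the following property. For every $J$ there are an integer $R$ and compact flip-invariant neighborhoods $Y_1,\dots,Y_{J+1}$ of $\Delta$ in $Z$ such that, for $j\le J$:
\begin{enumerate}
\item $Y_j\circ Y_j\subset \Int Y_{j+1}$;
\item a neighborhood of $Y_j$ can be deformed into $\Delta$ within $\Int Y_{j+1}$, by a homotopy that commutes with the flip and fixes $\Delta$;
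\item $Y_1$ contains $[x,y,\theta]$ whenever $x,y$ lie in a fixed fundamental domain and $|\theta|\le1$;
\item there are $o_0,o_1,o_2\in X$ and paths in $Y_1$ from $\Delta$ to $[o_0,o_1,0]$, $[o_1,o_2,0]$ and $[o_0,o_2,0]$ whose labels wind $0$, $0$ and $1$ times around $\T$.
\end{enumerate}
\end{prop}

We take $R$ very large and put $\lambda=\log R$. The letter $C$ denotes constants that may change from line to line. They may depend on the step of the induction below and on a number $m$ of factors, but never on $R$ or on a scale $r\ge\lambda$.

\subsection{The Group}

We use the reflection group manifolds of M.~Davis \cite{Davis} and basic facts on walls in CAT(0) cube complexes \cite{Sageev}.

\begin{lem}\label{lem:group}
There is a closed smooth $4$-manifold $X/H$ such that $X$ has an invariant CAT(0) metric and $H$ is torsion-free and residually finite. The group $H$ has an undistorted subgroup $P=F\times F$ of infinite index, where $F$ is free of rank $5$. For a word metric on $H$ and some constant $K$, there is an equivariant family of $K$-Lipschitz retractions $\pi_Q:H\to Q$ onto the left cosets of $P$ such that
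\begin{enumerate}
\item $\diam\pi_Q(Q')\le K$ for every coset $Q'\ne Q$;
\item $\dist(\pi_Qz,\pi_Qz')\le K$ whenever $\dist(z,z')<\dist(z,Q)-K$.
\end{enumerate}
\end{lem}

\noindent Here the word metric may be the one induced from a finite extension of $H$.

\begin{proof}
Triangulate $S^3$ with the graph $K_{3,3}$ as a subcomplex, and subdivide barycentrically twice, relative to this graph. The result is a flag complex in which $K_{3,3}$ is full, and in which no outside vertex is adjacent to two non-adjacent vertices of $K_{3,3}$. Let $W$ be its right-angled Coxeter group, $X$ the Davis cube complex, and $W_0$ the subgroup generated by the vertices of $K_{3,3}$. Put $H=[W,W]$ and $P=H\cap W_0=[W_0,W_0]=F\times F$. Then $H$ is linear and acts freely on $X$. The quotient is a PL $4$-manifold and hence is smoothable. The subgroup $W_0$ spans a convex subcomplex $X_0$. Let $\pi_P$ be the gate projection to $X_0$, followed by a $P$-equivariant retraction $W_0\to P$ of bounded displacement.

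We claim that a wall which crosses two disjoint walls of $X_0$ also crosses $X_0$. We may assume that no wall separates these two. By the Helly property their carriers share a vertex of $X_0$, so their labels are non-adjacent vertices of $K_{3,3}$. Every wall crossing both thus has its label in $K_{3,3}$. The intersection of the two carriers is connected and its edges are dual to such walls, so it lies in $X_0$. By the Helly property again, it contains an edge dual to the given wall. This proves the claim.

Suppose that a wall separates both $z$ and $z'$ from $X_0$. It crosses every wall separating their gates. By the claim, the latter walls cross pairwise, so there are at most two of them. Such a separating wall exists in the situations of both (1) and (2).
\end{proof}

From now on, ``coset'' means a left coset of $P$, and $H$ is identified with an orbit in $X$. By Part 1, an element that stabilizes two different cosets preserves a bounded set, and so is trivial.

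\subsection{Stages}

Name three of the generators of $F$ by $0,1,\#$, and list the binary numerals in the infinite word $\mathbf w=\#1\#10\#11\#100\cdots$. We only ever use an initial segment of length at most $R^C$. In it, every subword of length $C\lambda$ contains a complete numeral and so occurs only once. A {\em piece} is an element $(\omega,1)^{\pm1}$ or $(1,\omega)^{\pm1}$ of $P$, where $\omega$ is a subword of the part of $\mathbf w$ used so far. An element of $H$ is {\em short} if its length is at most $C\lambda$. It is {\em flat} if it is a product of at most $C$ pieces and short elements.

Let $B(r)$ be the ball of radius $r$ about the identity of $H\times\T$. For $S\subset H\times\T$, put
$$\Pi_S(m,r)=(S\cup B(r))^m.$$
For $E\subset H\times \T$, an {\em $E$-pair} with label $\theta$ is a pair $(x,y)\in H\times H$ with $(x^{-1}y,\theta)\in E$. We give $H\times H$ the sum metric. The group $\Gamma=H\times\Z/2$ acts on pairs by translation and flip, freely off the diagonal. An {\em $r$-chain} is a finite sequence with steps of size at most $r$.

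\begin{definition}
A {\em stage} consists of a symmetric set $S\subset H\times\T$ containing the identity, a $\Gamma$-space $\cT$ obtained by attaching finite trees to $X$ at the points of $H$, and an equivariant map $\phi:\cT\to X\times X\times\T$ that extends the diagonal map of $X$. The map $\phi$ sends vertices to labelled $S$-pairs and edges to paths of length at most $C\lambda$. Let $\cA\subset H\times H$ be the set of pairs coming from vertices, including the points of $H$. We require the following for every $m$ and all $r\ge\lambda$.
\begin{enumerate}
\item[(S0)] $S$ has at most $R^C$ elements, and their $H$-components are flat and of length at most $CR$.
\item[(S1)] If $(g,\theta)\in\Pi_S(m,r)$ and $g\in P$, then $(g,\theta)\in B(Cr)$.
\item[(S2)] An $r$-chain of $\Pi_S(m,r)$-pairs with a common second point has diameter at most $Cr$.
\item[(S3)] An $r$-chain of $\Pi_S(m,r)$-pairs that stays at distance at least $Cr$ from $\cA$ has diameter at most $Cr$.
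\item[(S4)] Two vertices whose pairs are within distance $r$ are joined by a path in $\cT$ whose image in $X\times X$ has diameter at most $Cr$.
\end{enumerate}
\end{definition}

For example, $S=\{1\}$ and $\cT=X$ form a stage. Condition (S1) has two consequences that we use freely. Two $\Pi_S(m,r)$-pairs within distance $r$ have labels within $Cr$. If both points of such a pair lie within $r$ of one coset, then they lie within $Cr$ of each other.

\begin{lem}\label{lem:flat}
\begin{enumerate}
\item A flat element $g$ has a flat factorization whose factors have length at most $C(|g|+\lambda)$.
\item In any stage, let $(x,y)$ and $(x',y')$ be $\Pi_S(C,C\lambda)$-pairs at distance $l$. If $\dist(x,y)$ exceeds a sufficiently large constant times $l+\lambda$, then $x^{-1}x'$ and $y^{-1}y'$ are flat.
\end{enumerate}
\end{lem}

\begin{proof}
View a flat factorization as a walk. If the walk leaves a coset, then the point where it first returns is within $C\lambda$ of the point where it left, by Lemma \ref{lem:group}(1). Replace such excursions by short elements until each coset is visited in a single run. The ends of the run in $Q$ are then within $C\lambda$ of the projections to $Q$ of the ends of the walk. Free reduction of each run in the two factors of $P$ proves Part 1.

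For Part 2, take such walks from $x$ to $y$ and from $x'$ to $y'$. For some coset $Q$ we have $\dist(\pi_Qx,\pi_Qy)\ge\dist(x,y)/C-C\lambda$. Since $\pi_Q$ is Lipschitz, the second walk also visits $Q$. By (S1), one of $x,y$, say $x$, is farther than $l+K$ from $Q$. Then $\pi_Qx$ and $\pi_Qx'$ are within $K$, so the two walks have vertices within $C\lambda$ of each other. Following one walk and then the other gives the required factorizations.
\end{proof}

\subsection{Arcs}

Fix a stage. The words used so far are {\em old}. A {\em fresh} word is the next unused subword of $\mathbf w$ of the required length.

Each coset $Q$ is the vertex set of a product of two trees. Each fresh word will be assigned to one of the two factors of $P$. A {\em ruler} is a segment that spells a fresh word in the corresponding tree of some coset $Q$. The {\em reading} $\Sigma(z)$ of a ruler $\Sigma$ at $z\in H$ is found by projecting $z$ to $Q$, then to the tree, then to the segment, and measuring from its initial point. Readings are $C$-Lipschitz, and they vary by at most $C$ on any coset other than $Q$.

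Write $\alpha_s$ for the prefix of length $\lfloor s\rfloor$ of a word $\alpha$. A {\em circuit} of duration $D$ with base $z$ is a path
$$t\mapsto z\cdot\big(\alpha_{\min\{t,(D-t)/2\}},\ \beta_{\min\{t/2,D-t\}}\big),\qquad 0\le t\le D,$$
where $\alpha,\beta$ are fresh. It has two rulers, and these determine it. Their readings trace the boundary of a triangle. Thus, up to bounded error, the two readings determine $t\in\R/D\Z$ in a bi-Lipschitz way. Either reading alone determines $t$ up to two choices, and is comparable to the {\em depth} $\min\{t,D-t\}$.

A {\em detour} across a piece $(\omega,1)$ of word length $D$ is a path $t\mapsto z\cdot(\omega_t,\beta_{\min\{t,D-t\}})$ with $\beta$ fresh, and similarly for the other kinds of pieces. It has one ruler, whose reading determines $t$ up to two choices.

Let $(x,y)$ and $(x',y')$ be $\Pi_S(C,C\lambda)$-pairs at distance $l>0$ such that $x^{-1}x'$ and $y^{-1}y'$ are flat. We join them by a path of labelled pairs called an {\em arc}. Factor the two flat elements as in Lemma \ref{lem:flat}. Choose an integer $T$ with $l+\lambda\le T\le C(l+\lambda)$ that exceeds the word lengths of the factors. Two walkers start at $x$ and $y$ and cross their factors one at a time. Before its first crossing, between crossings, and after its last crossing, a walker goes once around a {\em primary} circuit attached at its current point. Time is divided into {\em moves}, one for each factor, which alternate with {\em pauses} of duration $T$. The arc begins and ends with a pause.
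\begin{itemize}
\item During a pause, both walkers advance along their primary circuits.
\item During a move, the {\em active} walker spends time $T$ completing its primary circuit, makes its {\em crossing}, and spends time $T$ on its next primary circuit. It crosses a piece along a detour, and a short factor in a single jump.
\item During that move, the {\em passive} walker leaves its primary circuit at a {\em branch point} and goes once around a {\em secondary} circuit attached there.
\end{itemize}
This schedule determines the durations of the circuits, which lie between $2T$ and $CT$. We place the base of each circuit within distance $C$ of its point of attachment. We choose the bases so that the cosets of the circuits differ from one another and from those of the detours. The label changes at speed at most $C$ during the first pause, as (S1) permits, and is constant afterwards. We record one property of the schedule.
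\begin{enumerate}
\item[(A)] At an instant whose time distance from the ends of the arc is $\tau$, some walker is on a circuit, at parameter distance at least $\tau/C$ from its base and its branch points.
\end{enumerate}
Indeed, take either walker within time $T/2$ of an end of the arc, the active walker within time $T/2$ of an end of a move, and the passive walker otherwise.

Each integer instant gives a labelled pair, and hence an element of $H\times\T$. These elements and their inverses are the {\em letters} of the arc. For each move we add two more letters with label $0$, which join the positions of the active walker at the two ends of the move. These two letters, and the letters at the ends of moves and crossings, are called {\em special}. The letters at the two ends of the arc lie in $\Pi_S(C,C\lambda)$, and we treat them as old.

Every other letter has a {\em route} from its left point to its right point. From a position on a circuit, descend directly to the base along the two rulers, and call this step a {\em syllable}. If the circuit is secondary, continue from the branch point to the base of the primary circuit. This second syllable is called {\em inner}, and all other syllables are {\em outer}. From a position on a detour, descend along its ruler. The route descends in this way from the left point, crosses by an element that is flat in the old words, and ascends to the right point. It has two or three syllables, and they lie in different cosets.

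\subsection{Products of Letters}

Construct at most $R^C$ arcs, each with its own fresh words, and take all their $\Gamma$-translates. Let $S'$ consist of $S$ and all the letters. Let $\cA'$ consist of $\cA$ and all the pairs on the arcs. Note that a circuit determines its arc up to the flip.

\begin{lem}\label{lem:products}
The sets $S'$ and $\cA'$ satisfy {\rm(S0)--(S3)}.
\end{lem}

\begin{proof}
Condition (S0) is clear. Fix $m$ and a very large constant $\Lambda$. Until Step 4, the constants $C$ do not depend on $\Lambda$. Consider an expression
$$g=v_0w_1v_1\cdots w_\nu v_\nu,\qquad \nu\le m,$$
in which the $w_l$ are new letters and $v_l\in\Pi_S(C,r)$. We follow it as a walk, using the routes of the letters. A ruler overlaps an old piece, or any other ruler, in at most $C\lambda$ edges. Therefore:
\begin{enumerate}
\item[(R)] Along the walk, the reading of a new ruler changes by at most $Cr$ in total, except at steps that run along that very ruler.
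\end{enumerate}

{\em Step 1: Reduction.} Call the expression {\em $r$-reduced} if all syllables have depth at least $\Lambda r$, and if any two consecutive syllables on the same circuit are inner syllables with different branch points.

Suppose that a syllable has depth less than $\Lambda r$. If it is inner, or if its letter is special, then $T<\Lambda r$ and the letter lies in $\Pi_S(C,C\Lambda r)$. Otherwise, the letter agrees with a special or an old letter up to factors in $B(C\Lambda r)$ on both sides.

Suppose next that all depths are at least $\Lambda r$, and that the last syllable of $w_l$ and the first of $w_{l+1}$ lie on the same circuit. By (R), one ends within $Cr$ of where the other begins. Hence they are both outer or both inner. In the outer case $v_l\in B(Cr)$ by (S1). A position on a circuit is occupied at only one instant unless it is a branch point, which is occupied at both ends of a move. The three positions occupied at the ends of a move are pairwise joined by special letters. Thus $w_lv_lw_{l+1}\in B(Cr)wB(Cr)$, where $w$ is the identity or a special letter. In the inner case with equal branch points, both letters belong to one crossing. The two points joined by $v_l$ then lie in one coset or differ by a short element. By (S1) the two instants are within $Cr$, and $w_lv_lw_{l+1}\in B(Cr)$.

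Each of these replacements decreases the sum of $3\nu$ and the number of non-special letters. Hence every element of $\Pi_{S'}(m,r)$ has an $r_i$-reduced expression for some $i\le4m$, where $r_i=\Lambda^{2i}r$.

{\em Step 2: Blocks.} In an $r$-reduced expression, a {\em block} is a maximal run of consecutive syllables in one coset. It has at most two syllables. Across each block, the reading of one of its rulers changes by at least $\Lambda r/C$. This is clear for a single syllable. Two different circuits have different pairs of rulers, and two different branch points on one circuit are at parameter distance at least $T\ge\Lambda r/C$.

Different blocks lie in different cosets. Otherwise, choose a closest pair of blocks in a common coset $Q$, and a block between them. The latter is the only block of its coset in that stretch. By (R), one of its rulers has readings that differ by $\Lambda r/C$ at two points of $Q$, which is impossible.

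Consequently, for each block, the two ends of the whole walk have projections to its coset that are at least $\Lambda r/C$ apart. If $\nu\ge1$ there are at least two blocks, so by Lemma \ref{lem:group}(1) the ends do not lie in one coset. Thus (S1) for $S'$ follows from (S1) for $S$.

{\em Step 3: Locating the first letter.} Let $\mathcal X_r$ be the set of pairs that have an $r$-reduced expression with $\nu\ge1$. Put $r'=\sqrt\Lambda\,r$. Fix $(x,y)\in\mathcal X_r$, and let $(x',y')\in\mathcal X_r$ be within $r'$ of it. Assume that $y'=y$, or else that $(x',y')$ is at distance more than $Cr'$ from $\cA'$. We claim that the left point of the first letter $w_1$ of $(x',y')$ is {\em located}, meaning that up to an error $Cr$ it has at most $C$ possible values, which depend only on $(x,y)$.

By (R) and Step 2, each block of $(x',y')$ has a ruler among the at most $6m$ circuit rulers of a fixed expression for $(x,y)$. If the block is a single syllable, this holds for both of its rulers. So there are at most $C$ possibilities for the coset of any block, and for the arc of any syllable that forms a block by itself. The first syllable of $w_1$ forms such a block, so we may fix the arc of $w_1$. If $w_1$ is special, we are done. If not, it suffices to locate the reading $\Sigma(z)$, where $z$ is a point of $w_1$ and $\Sigma$ is a ruler of the circuit or detour through $z$. Let $z$ be the right point, and let $Q$ be its coset.

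Suppose that $\nu=1$. By (R), $\Sigma(z)$ is within $Cr$ of $\Sigma(y')$. If $y'=y$ or $\dist(y',Q)>r'+K$, this is within $C$ of $\Sigma(y)$ by Lemma \ref{lem:group}(2), and we are done. Otherwise $v_1\in B(Cr')$ by (S1), and we argue with the left point instead. If that also fails, then $(x',y')$ is within $Cr'$ of the arc, contrary to our assumption.

Suppose that $\nu\geq2$. If $z$ is on a circuit, then the first syllable of $w_2$ is on a different circuit, and we choose $\Sigma$ not to be one of its rulers. The second syllable of $w_2$ lies in a coset $Q'\neq Q$. By (R), $\Sigma(z)$ is within $Cr$ of the readings on $Q'$, and so it is located. If $z$ is on a detour, the same argument works with one of the first two syllables of $w_2$, unless $w_2$ starts on a detour with the same ruler $\Sigma$.

In this last case, the arc of $w_2$ is the translate of the arc of $w_1$ by an element $h$ that stabilizes $\Sigma$. Since the expression is reduced, $h\ne1$. Since $h$ stabilizes $Q$, it moves every other coset. Thus the first syllable of $w_2$ is a block by itself, and there are at most $C$ possibilities for $h$. By (S1), $z$ is within $Cr$ of the left point of $w_2$. Let $I$ be the segment traversed by the detour of $z$ in the other tree of $Q$. Then $z$ projects to a point of $I$ within $Cr$ of $hI$. The segments $I$ and $hI$ are different and spell the same subword of $\mathbf w$, so they overlap in at most $C\lambda$ edges. This locates $z$ and proves the claim.

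{\em Step 4: Chains.} We use an elementary union principle, familiar from asymptotic dimension \cite{BD}. If $r$-chains in $A$ have diameter at most $D$, and $(D+2r)$-chains in $A'$ have diameter at most $D'$, then $r$-chains in $A\cup A'$ have diameter at most $D'+2D+2r$.

By Step 3, the point $x'$ forms a $\Pi_S(C,Cr)$-pair with one of $C$ fixed points. By (S2) for $S$ and the union principle, an $r$-chain of such points has diameter at most $C_0r$, with $C_0$ independent of $\Lambda$. The same holds for $y'$. Choose $\sqrt\Lambda>2C_0+1$. Consider an $r$-chain in $\mathcal X_r$ that has a common second point or stays at distance more than $Cr'$ from $\cA'$. It cannot leave the ball of radius $r'$ about its first term, and so its diameter is at most $2C_0r$.

By Step 1, the $\Pi_{S'}(m,r)$-pairs are covered by $\mathcal X_{r_0},\dots,\mathcal X_{r_{4m}}$ and the $\Pi_S(C,r_{4m})$-pairs. Apply the union principle to these sets in this order, using (S2) and (S3) for $S$ on the last one. This proves (S2) and (S3) for $S'$.
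\end{proof}

\subsection{The Induction}

\begin{lem}\label{lem:step}
Given a stage, let $E\subset\Pi_S(C,C\lambda)$ be a symmetric set whose elements have distinct $H$-components. Then arcs can be attached to $\cT$ to produce a stage for which $\cA'$ contains all $E$-pairs.
\end{lem}

\begin{proof}
Write $E\subset\Pi_S(m,r_0)$ with $r_0=C\lambda$, and note that $|E|\le R^C$. Let $C_1$ be large compared with the constants of (S3) and Lemma \ref{lem:flat}. For an $E$-pair $e\notin\cA$, put $u(e)=\dist(e,\cA)$. Form the complete graph on the $\Gamma$-orbits of these pairs together with one extra vertex, the root. An edge between two orbits has their distance as its weight. The edge from the orbit of $e$ to the root has weight $u(e)/C_1$ if $u(e)\ge C_1r_0$, and weight $0$ otherwise. Choose a minimum spanning tree. No edge on the tree path between two vertices weighs more than the edge joining them.

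Lift the tree by giving each $e$ a parent, equivariantly. For an edge that does not end at the root, the parent is a nearest pair in the next orbit. Such an edge has length at most $u(e)/C_1$, and $u(e)\geq C_1r_0$, so Lemma \ref{lem:flat}(2) applies. For an edge to the root, the parent of $e=(x,y)$ is a vertex of $\cT$ with nearest pair if Lemma \ref{lem:flat}(2) applies, and is $(x,x)$ if not. Its distance from $e$ is at most $C(u(e)+\lambda)$. Join each $e$ to its parent by an arc, with one vertex for each integer instant and with geodesic edges. This defines $\cT'$. By Lemma \ref{lem:products}, only (S4) remains to be checked.

First, the path from $e$ to $\cT$ has diameter at most $C(u(e)+\lambda)$. Let $e=e_0,e_1,\dots,e_n$ be its $E$-pairs outside $\cA$, and put $u_l=\min\{u(e_0),\dots,u(e_l)\}$. For $l<n$ we have $\dist(e_l,e_{l+1})\le u_l/C_1$ and $u_l\ge C_1r_0$. The terms with $s\le u_l<2s$ form a $(2s/C_1)$-chain at distance at least $s$ from $\cA$. By (S3), this chain has diameter at most $s$. Summing over dyadic $s$ and adding the last edge proves the assertion.

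Second, let $e,e'$ be $E$-pairs or old vertices within distance $s\geq r_0$. If $u(e)\le Cs$, then (S4) for them follows from the previous paragraph and (S4) for $\cT$. Otherwise, by (S3), the set $\mathcal K$ of $E$-pairs joined to $e$ by $s$-chains of $E$-pairs has diameter much smaller than $u(e)$, and $u>C_1s$ on $\mathcal K$. The stabilizer of $\mathcal K$ in $\Gamma$ is finite and does not contain the flip, so it is trivial. The tree path between the orbits of $e$ and $e'$ has weights at most $s$. Its lift from $e$ therefore stays in $\mathcal K$, avoids the root, and ends at $e'$. Together with its arcs, it has diameter at most $Cs$.

Finally, consider a vertex on a new arc at time distance more than $Cs$ from both ends. Take the circuit provided by (A). By (R), a vertex whose pair is within $s$ of the given one must have both rulers of this circuit on its route, with nearly the same readings. Hence it lies on the same arc, and by (A) its instant differs by at most $Cs$. Every other new vertex is joined to an end of its arc by a path of diameter at most $Cs$, so the previous case applies.
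\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Let $\sigma_1,\dots,\sigma_4\in P$ be the midpoints of four circuits of duration $R$ based at the identity. Fix $\gamma\in H\setminus P$, and put
$$g_1=\sigma_1^{-1}\gamma\sigma_2,\qquad g_2=\sigma_3^{-1}\gamma\sigma_4,$$
with label $0$. Then $S=\{1,g_1^{\pm1},g_2^{\pm1}\}$ and $\cT=X$ form a stage. Indeed, the proof of Lemma \ref{lem:products} applies to the trivial stage, with each $g_l$ regarded as a special letter that has two outer syllables and is the only letter of its arc.

Apply Lemma \ref{lem:step} with $E=\{g_1,g_2,g_1g_2\}^{\pm1}$, making the following choice of labels. The pair $(1,g_1g_2)$ has eight rulers whose readings at its two points differ by at least $R/5$. A pair in any of the other orbits has at most four rulers with a difference greater than $C\lambda$. So every arc that ends in the orbit of $(1,g_1g_2)$ has $T\ge R/C$. We may therefore assign the real labels $\pm R$ to $(g_1g_2)^{\pm1}$ and $0$ to the other elements, interpolate along the arcs at speed at most $C$, and reduce modulo $R$. Call the resulting stage $(S_1,\cT_1)$.

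Let $Y_j$ be the closed $r_j$-neighborhood of $\phi(\cT_j)$, taken modulo $H$, where $r_j=C\lambda$. For $j=1$ this gives (3), and it gives (4) with $o_0=1$, $o_1=g_1$ and $o_2=g_1g_2$. Each point of $Y_j\circ Y_j$ is within $Cr_j$ of a labelled $\Pi_{S_j}(3,Cr_j)$-pair. Define the next stage by Lemma \ref{lem:step}, where $E$ contains one element of $\Pi_{S_j}(3,Cr_j)$ for each $H$-component that occurs. By (S1), condition (1) holds if $r_{j+1}=Cr_j$ is large enough.

For (2), give the edges of $\cT_j$ length one, so that $\cT_j$ is a complete CAT(0) space. For $z$ within $2r_j$ of $\phi(\cT_j)$, let $\psi(z)$ be the barycenter of the vertices $v$ with weights $\max\{0,3r_j-\dist(z,\phi(v))\}$. It is continuous and equivariant, and it lies in the closed convex hull of the vertices with positive weight \cite{Sturm}. Join one of these vertices to the others by the paths from (S4). If these paths meet $X$, add a ball of radius $Cr_j$ in $X$ that contains the intersection. The resulting set is convex. Hence, using (S1) for the labels, $\phi\psi(z)$ is within $Cr_j$ of $z$. Near the diagonal, slide $\psi(z)$ along a geodesic toward the midpoint of the pair $z$, so that $\phi\psi$ fixes the diagonal.

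Since there are only $J$ steps, we have $Cr_j<R/2$ for all $j\le J$ when $R$ is large. Geodesics in $X\times X\times\T$ then give a homotopy from the inclusion to $\phi\psi$. Following it by the collapse of the trees onto $X$ proves (2), if $r_{j+1}=Cr_j$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first turn the sets $Y_j$ into a function without critical points, by an engulfing argument in high codimension.

\begin{lem}\label{lem:rho}
For every $J\geq3$ there are a closed connected Riemannian manifold $\hat N$, a finite group $G$ of isometries, and a smooth symmetric $G$-invariant function $\rho:\hat N\times\hat N\to[0,J+1]$ such that:
\begin{enumerate}
\item $\rho=\dist^2$ near the diagonal, $\rho>0$ off the diagonal, and $\rho$ has no critical values in $(0,J]$;
\item $\rho(x,z)\le\rho(x,y)+\rho(y,z)+3$;
\item any two $G$-orbits contain points $x,y$ with $\rho(x,y)\le1$;
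\item there are three points, each pair of which is joined to the diagonal by a path in $\{\rho\le1\}$, such that the traces of these paths form a non-contractible loop in $\hat N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the sets of Proposition \ref{prop:chain} and a smooth metric on $X/H$. The fixed points of the flip outside $\Delta$ have label $R/2$, so by Part 2 of that proposition none of them is near $Y_J$. For large $n$, extend the flip to $Z\times\R^n$ by $-1$ on the second factor. Let $U_0$ be a small closed tube about $\Delta=\Delta\times0$.

We claim that for $j\le J$ and any ball $B\subset\R^n$ about the origin there is a flip-equivariant diffeomorphism $\Phi$, compactly supported in $\Int Y_{j+1}\times\R^n$ and equal to the identity near $\Delta$, with $\Phi(Y_j\times B)\subset\Int U_0$. Cut off and smooth the deformation of Proposition \ref{prop:chain}(2). This gives an equivariant homotopy $h_t$ that is stationary on a neighborhood $O$ of $\Delta$ and ends in $\Int U_0$. Let $\chi\geq0$ be an invariant function whose zero set is a compact neighborhood of $\Delta$ in $O$. By general position, there is an odd embedding $e$ into $S^{n-1}$ of a neighborhood of the closure of $Y_j\cap\{\chi>0\}$. The maps
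$$z\mapsto(z,t\epsilon\chi(z)e(z))\qquad\text{and then}\qquad z\mapsto(h_t(z),\epsilon\chi(z)e(z))$$
form an equivariant isotopy of embeddings, which ends in $\Int U_0$ when $\epsilon$ is small. Extend it to an ambient isotopy. The final map sends a neighborhood of $Y_j\times0$ into $\Int U_0$. Precomposing with a radial compression of $\R^n$, suitably cut off, proves the claim.

Inductively choose balls $B_j\supset 2B_{j-1}$ and domains $U_j=\Phi^{-1}(U_0)$ with
$$U_{j-1}\subset Y_j\times B_j\subset\Int U_j.$$
Let $\rho$ be the squared distance on $U_0$. Suppose that $\rho$ has been extended to $U_{j-1}$, constant on the boundary and without critical points off $\Delta$. Its gradient flow gives an equivariant diffeomorphism of $U_j$ that carries $U_{j-1}$ onto a tube so small that $\Phi$ is the identity on it. Thus $U_j\setminus\Int U_{j-1}$ is an equivariant product. We extend $\rho$ across it without critical points, with $\rho=j$ on $\partial U_j$. Beyond $U_J$, we let $\rho$ rise to $J+1$ and then stay constant. Since $U_j\circ U_j\subset U_{j+2}$ for $1\le j\le J-2$, where the $\R^n$-coordinates are added, inequality (2) follows.

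Regard $\rho$ as a function of two points of $X\times\T\times\R^n$, by taking differences in the last two factors. It is invariant under the residually finite group $H\times\Z/R\times\Z^n$, and it equals $J+1$ when the points are farther apart than some $D$. Choose a normal subgroup of finite index whose non-trivial elements move every point by more than $2D$. Let $\hat N$ and $G$ be the corresponding quotients, and define $\rho$ on $\hat N\times \hat N$ as the minimum over lifts. Then (1) and (2) persist, and (3) and (4) follow from Proposition \ref{prop:chain}. The loop in (4) is non-contractible because its lift winds once around $\T$.
\end{proof}

Next we use a smoothed version of the Kuratowski embedding.

\begin{lem}\label{lem:embed}
There are $\eta>0$ and an equivariant smooth embedding $\iota$ of $\hat N$ into a finite-dimensional space $\cV=\ell^\infty$, whose coordinates are permuted by $G$, such that
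$$\rho(x,y)-1\le\|\iota x-\iota y\|\le\rho(x,y)+7.$$
Moreover, if $0<\rho(x,y)\le J$ and a covector $\mu\ne0$ annihilates the tangent spaces of $\iota(\hat N)$ at $\iota x$ and $\iota y$, then
$$\mu(\iota x-\iota y)<(1-\eta)\|\mu\|\,\|\iota x-\iota y\|.$$
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth even function, non-decreasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi=1$ on $[1,\infty)$. For small $\delta>0$, put
$$\kappa(q,x)=\rho(q,x)+4\varphi\big(\dist(q,x)/\delta\big),\qquad F_q(x,y)=\kappa(q,x)-\kappa(q,y),$$
and $\sigma(x,y)=\max_q|F_q(x,y)|$. Then $\rho\le\sigma\le\rho+7$. Let $t=\dist(x,y)>0$. If $t\ge\delta$, the choice $q=y$ gives $\sigma\ge\rho+4$. If $t<\delta$, take $q$ at distances $0,t,2t,\dots$ beyond $y$ on the geodesic from $x$. The values of $F_q$ telescope, and we obtain $\sigma\ge2t/\delta$.

Suppose that $\rho(x,y)\le J$ and $F_q(x,y)=\sigma(x,y)$. We claim that $dF_q(\nabla\rho)>0$ at $(x,y)$. If $\dist(q,y)\ge\delta$, then $F_q\le\min\{\rho+3,\operatorname{Lip}(\rho)t\}<\sigma$. Hence $\dist(q,y)<\delta$. Maximality in $q$ gives
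\begin{equation}\label{eq:crit}
d_q\kappa(q,x)=d_q\kappa(q,y).
\end{equation}
Fix $\delta_1$, independent of $\delta$, such that $2\delta_1$ is below the injectivity radius and $\rho=\dist^2$ up to that distance. If $t\le\delta_1$, then near both $(q,x)$ and $(q,y)$ the kernel $\kappa$ is a function of distance whose derivative is positive away from zero. By \eqref{eq:crit}, the point $y$ lies on the segment from $q$ to $x$, and $dF_q$ is a positive multiple of $d\rho$. If $t\geq\delta_1$, then $d_xF_q=d_x\rho(q,x)$. Also $d_yF_q$ is the parallel translate of $d_q\kappa(q,y)$, which equals $d_q\rho(q,x)$ by \eqref{eq:crit}. Hence $dF_q=d\rho+O(\delta)$, and the claim follows for small $\delta$. By symmetry, the claim holds for $-F_q$ when $-F_q=\sigma$.

Fix $\delta$. Suppose that there are signed measures $\mu_l$ of total variation one, and critical points $(x_l,y_l)$ of $\int F_q\,d\mu_l(q)$ with $0<\rho\le J$, at which the ratio of this function to $\sigma$ tends to $1$. At a critical point the function is $O(t^2)$, so these pairs stay away from the diagonal. In a limit, the positive and negative parts of the measure are supported where $F_q=\sigma$ and $F_q=-\sigma$, respectively. The claim then contradicts criticality. Thus the ratio is always below $1-2\eta$ for some $\eta>0$.

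Finally, let $\iota(x)=(\kappa(q,x))_q$, where $q$ runs over a fine $G$-invariant finite net. The function $q\mapsto F_q(x,y)$ has Lipschitz constant $O(t)$, while $\sigma/t$ is bounded below. So $\|\iota x-\iota y\|/\sigma(x,y)$ is uniformly as close to $1$ as we wish, and the lemma follows.
\end{proof}

The next lemma replaces the norm by a Riemannian metric. For a metric on $\cV\times\mathcal S$ that is invariant under translations of $\cV$, the {\em momentum} of a geodesic $\gamma$ is the constant covector $\mu=\langle\dot\gamma,\cdot\rangle|_\cV$.

\begin{lem}\label{lem:metric}
For every $\eta>0$ there is $c_0>0$ with the following property. For every $t_0>0$ there are an orthogonal representation $\mathcal S$ of $G$ and a complete Riemannian metric on $\cV\times\mathcal S$, invariant under $G$ and under translations of $\cV$, such that each non-constant geodesic from $(x,0)$ to $(x+\xi,0)$ satisfies:
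\begin{enumerate}
\item $\mu(\xi)\ge c_0\|\mu\|\|\xi\|>0$;
\item if $\|\xi\|\ge t_0$, then $\mu(\xi)\ge(1-\eta)\|\mu\|\|\xi\|$;
\item its length lies between $(1-\eta)\|\xi\|$ and $(1+\eta)\|\xi\|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the Euclidean space of symmetric matrices, viewed as quadratic forms on $\cV^*=\ell^1$. Write $|\cdot|$ for Euclidean norms, so that $|\mu|\le\|\mu\|$. Let $\mathcal K\subset\mathcal S$ be the convex hull of the matrices $\xi\xi^T$ with $\|\xi\|\le1$. Then $\max_{v\in\mathcal K}v(\mu)=\|\mu\|^2$.

Fix $\alpha>0$ much smaller than $\eta$. Choose a smooth convex $G$-invariant function $\beta\ge0$ on $\mathcal S$ that vanishes on $\mathcal K$ and exceeds $2$ outside its $\alpha$-neighborhood. By convexity, $|\nabla\beta|\ge1/\alpha$ where $1\le\beta\le2$. Choose smooth non-increasing functions $\chi$ and $\psi\geq1$ such that $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, and $\psi(s)=4-s$ on $[0,2]$. Put
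$$Q_v=\chi(\beta(v))(v+\alpha I)+\alpha\psi(\beta(v))I,\qquad g=Q_v^{-1}(dx)+\epsilon^2|dv|^2.$$
We have $\alpha|\mu|^2\le Q_v(\mu)\le(1+6\alpha)\|\mu\|^2$. Hence $g$ is complete, and the lower bound in (3) holds. A geodesic parametrized on $[0,1]$ satisfies
$$\dot x=Q_v\mu,\qquad 2\epsilon^2\ddot v=-\nabla_vQ_v(\mu).$$
If $v(0)=v(1)=0$ and $\mu=0$, it is constant. Otherwise $\mu(\xi)=\int Q_v(\mu)\geq\alpha|\mu|^2$ and $\|\xi\|\le(1+6\alpha)\|\mu\|$. This gives (1), with $c_0$ independent of $\epsilon$.

Where $1\le\beta\le2$, the derivative of $Q_v(\mu)$ along $\nabla\beta$ is at most $(|\nabla\beta|-\alpha|\nabla\beta|^2)|\mu|^2\le0$. It is also non-positive where $\beta\geq2$. Hence $\beta(v(t))$ is convex wherever it exceeds $1$, and so it never does. On the convex set $\{\beta\le1\}$ the function $v\mapsto Q_v(\mu)$ is concave. Therefore $v(t)$ maximizes
$$\int_0^1 Q_v(\mu)-\epsilon^2|\dot v|^2\,dt$$
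among loops at $0$ in this set. Compare it with a loop that spends most of its time at a maximum point of $v(\mu)$ in $\mathcal K$. If $\|\xi\|\ge t_0$ and $\epsilon$ is small in terms of $t_0$, we get
$$\mu(\xi)-\epsilon^2\int_0^1|\dot v|^2\,dt\ \ge\ (1-2\alpha)\|\mu\|^2.$$
The squared length is $\mu(\xi)+\epsilon^2\int|\dot v|^2$, so (2) and (3) follow in this case. If $\|\xi\|\le t_0$, comparison with the constant loop bounds the length by a multiple of $t_0$ that does not depend on $\epsilon$. Since we may decrease $t_0$, this gives (3).
\end{proof}

We can now assemble the examples.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\hat N$, $G$, $\iota$ and $\eta\le1/(J+8)$ from Lemmas \ref{lem:rho} and \ref{lem:embed}. If $\mu$ annihilates the tangent space at $\iota x$, and $\xi=\iota y-\iota x$, then $|\mu(\xi)|\le C_2\|\mu\|\|\xi\|^2$ for some constant $C_2$. Apply Lemma \ref{lem:metric} with $t_0=c_0/C_2$. Embed $G$ in a special unitary group $E$. Scale the bi-invariant metric of $E$ so that no geodesic longer than $1$ is a local minimum of the energy. The group $G$ acts freely on $E$, and we put
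$$M=(\cV\times\mathcal S\times E)/G,\qquad N=(\iota(\hat N)\times 0\times E)/G.$$

An orthogonal geodesic chord lifts to a geodesic that is constant in $E$ and runs from $(\iota x,0)$ to $(\iota y,0)$. Its momentum annihilates both tangent spaces. By Lemma \ref{lem:metric}(1) we have $\|\xi\|\ge t_0$. Lemmas \ref{lem:metric}(2) and \ref{lem:embed} then force $\rho(x,y)>J$. Hence
$$\ell(M,N)\geq(1-\eta)(J-1)\ge J-2.$$

Each of the three paths in Lemma \ref{lem:rho}(4) sweeps out a disk of straight segments in $\cV$. Attach these disks to the straight triangle spanned by the three points, and place the result at a fixed point of $E$. We obtain a disk in $M$ whose boundary is non-contractible in $N$, so it is non-trivial in $\pi_2(M,N)$. Let $V$ be its union with $N$. Each point of the disk is within $8$ of $\iota(\hat N)$ in the norm, and hence within distance $10$ of $N$. By Lemma \ref{lem:rho}(3), the extrinsic diameter of $N$ is at most $11$. Thus $\diam V\le31$.

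Now take a loop of length less than $c=J+74$ based on $N$, parametrized with constant speed. Minimize the energy over its component in the space of based loops of energy less than $c^2$. The minimizer lifts to a geodesic whose $E$-component is a local minimum of the energy, and so has length at most $1$. Its other component has length at most $(1+\eta)(J+8)+1\le J+10$. The effective loop shortening property therefore holds with this $c$, with $a=31$, and with $(2k-2)a=J+11$. Note that $\ell(M,N)\geq c-76$.

To make $M$ closed, replace it by the double of a large compact domain, keeping the metric on the $2c$-neighborhood of $N$. None of the conclusions above changes. Finally, divide all lengths by $31$ and take $J$ large. This gives $\ell(M,N)\geq L$ and $\ell(M,N)\ge c-3$. The inequality $\ell(M,N)\le c+3$ is Theorem \ref{thm:upper}(2).
\end{proof}

\section{An Application of Theorem \ref{thm:upper}}\label{sec:app}

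Theorem \ref{thm:upper} improves the explicit estimates of \cite{BCGRS}. We illustrate this with the bound $(4d+96D+8232\sqrt A)(2n+1)$ of \cite[Theorem 1.2]{BCGRS}.

\begin{cor}
Let $N$ be a $2$-sphere of area $A$ and intrinsic diameter $D$, embedded in a closed Riemannian manifold $M$ of dimension $n\geq3$ and diameter $d$. Then
$$\ell(M,N)\le(n-1)(4d+48D+4116\sqrt A)+d.$$
\end{cor}

\begin{proof}
It is shown in the proof of \cite[Theorem 1.2]{BCGRS} that either $\ell(M,N)\le2\max\{d,D\}$, or the effective loop shortening property holds with $k=1$ and $c\le 2d+48D+4116\sqrt A$. If $\pi_1(M,N)$ is non-trivial, then it has a non-trivial element of length at most $2d$, and $\ell(M,N)\le2d$. Otherwise, since $H_n(M,N;\Z/2)\neq0$, we have $\pi_{i+1}(M,N)\ne0$ for some $1\le i\le n-1$. Now apply Theorem \ref{thm:upper}(1) with $b=0$.
\end{proof}

\end{document}
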